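# Traveling bursts in a three-scale model: a shooting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franci and Sepulchre proved that a three-scale reaction-diffusion equation with a winged cusp nonlinearity has traveling bursts. We give a self-contained proof of their theorem that uses neither Fenichel theory nor the Exchange Lemma. The fast jumps lie on two explicit parabolas, a linear identity ends the burst, and the singular orbit persists by an intermediate value argument repeated at each jump. The proof covers every sufficiently small ratio of the two slow rates, where the original statement covers almost every such ratio.

## 1. Introduction

In [7], Franci and Sepulchre added diffusion to the three-time-scale burster of [6]. Their main existence theorem [7, Section 6.1] states that the resulting equation has *traveling bursts*: waves that leave rest, fire a finite train of spikes, and return to rest.

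Their proof builds a singular homoclinic orbit from the persistent bifurcation diagrams of the winged cusp. It transfers transversality from the FitzHugh–Nagumo equation by local changes of variables. It then applies the theorem of Jones and Kopell [12], which rests on Fenichel theory and the Exchange Lemma. We know of no other proof.

This paper proves the same theorem with phase plane arguments and continuous dependence. The resting state has one strongly unstable direction, so there is a single orbit to follow and a single parameter, the speed, to adjust. That orbit can leave a strip around a slow sheet through either of two edges. Between two speeds that give different edges, the time spent in the strip must become long. We choose this time so that the next jump occurs at the right place, and repeat.

The method has a long history. Shooting in the speed was used by Hastings for single and multiple pulses [8, 9], and later as an alternative to geometric singular perturbation theory in a neural field model [10]. The closest precedent is the work of Carpenter [1, 2], who followed singular solutions through chains of isolating blocks and obtained finite wave trains and bursts in Hodgkin–Huxley systems. Topological substitutes for the Exchange Lemma are developed in [4, 5, 13]. Our strips are simple blocks of this kind, and the continuity of exit times is Ważewski's principle (see [3]). The explicit cubic front is due to Huxley (see [14]). What we add is a short, complete implementation for the model of [7], including a direct construction of its singular orbit.

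Sections 2 and 3 fix the equations and the terminology. Section 4 describes the fast jumps, Section 5 a single spike, and Section 6 the whole burst, together with the main theorem. Section 7 compares the two proofs. All proofs are in the appendices.

## 2. The three-scale model

With non-diffusing adaptation variables and in suitable units, the model of [7] is

$$u_t=u_{xx}+G(u,w,z),\qquad w_t=\varepsilon(u-w),\qquad z_t=\varepsilon\delta(u-z),$$

where

$$G(u,w,z)=-u^3+\beta u+\gamma u(\lambda+w)-(\lambda+w)^2-\alpha-z .$$

Our $\varepsilon$ and $\delta$ are the $\varepsilon_s$ and $\tilde\varepsilon_{us}$ of [7]. We write $y=(w,z)$. A wave depending on $\xi=x+ct$, with $c>0$, solves

$$u'=v,\qquad v'=cv-G(u,y),\qquad w'=\frac{\varepsilon}{c}(u-w),\qquad z'=\frac{\varepsilon\delta}{c}(u-z). \tag{2.1}$$

A resting state has the form $R=(r,0,r,r)$ with $G(r,r,r)=0$. Put

$$\tilde\alpha=\alpha+r,\qquad F(u)=G(u,u,r).$$

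The *pitchfork* is the point $(\lambda,\tilde\alpha,\beta,\gamma)=(\frac13,-\frac2{27},\frac13,0)$, at which $F(u)=-(u+\frac13)^3$. As in [7], closeness to it is measured with $\tilde\alpha$ in place of $\alpha$.

## 3. Methodology

### 3.1. Two strips and two singular limits

All the parameters that we use satisfy

$$G(-3,y)>0>G(3,y)\qquad\text{for } y\in[-3,3]^2. \tag{3.1}$$

For $\sigma=\pm$, define

$$J_\sigma=\{u:\ \tfrac13<\sigma u<3\},\qquad D_\sigma=\{y\in(-3,3)^2:\ \sigma G(\sigma/3,y)>0\}.$$

The strip $u\in J_\sigma$ has an *inner edge* $u=\sigma/3$ and an *outer edge* $u=3\sigma$. The cubic $G(\cdot,y)$ is concave on $J_+$ and convex on $J_-$. So for $y\in D_\sigma$ it has exactly one zero $u_\sigma(y)$ in $J_\sigma$, we have $G_u<0$ there, and

$$G(u,y)\ \text{ has the sign of }\ u_\sigma(y)-u\qquad\text{for } u\in\overline{J_\sigma}. \tag{3.2}$$

The *layer dynamics* is (2.1) with $\varepsilon=0$. The points $(u_\sigma(y),0)$ are saddles of it. They form the upper sheet $S_+$ and the lower sheet $S_-$. The *reduced dynamics* on $S_\sigma$, in the slow time $\tau=\varepsilon\xi/c$, is

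$$\dot w=u_\sigma(y)-w,\qquad \dot z=\delta\,(u_\sigma(y)-z),\qquad y\in D_\sigma. \tag{3.3}$$

### 3.2. Transverse singular homoclinic orbits

A *singular homoclinic orbit with $N$ spikes* is a chain, starting at $R$, of $2N$ layer heteroclinic orbits with a common speed $c^*$. These *jumps* go alternately up to $S_+$ and down to $S_-$. Each is followed by a nonconstant arc of (3.3), and the last arc converges to $R$.

Transversality has the meaning used in [7, Appendix C]. Append $c'=0$ to the layer dynamics, so that each sheet has a four-dimensional stable manifold in $\mathbb R^5$. The base point of each jump lies on a distinguished curve of saddles. This curve is $\{R\}\times\{c\text{ near }c^*\}$ for the first jump, and the preceding slow trajectory at $c=c^*$ for the others. The orbit is *transverse* if, along each jump, the two-dimensional unstable manifold of this curve meets the stable manifold of the landing sheet transversally.

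### 3.3. Tools

Besides elementary facts about differential equations, we use only the strong unstable manifold theorem for an equilibrium [11], in the following form. Suppose that an equilibrium of a smooth family of vector fields has a simple positive eigenvalue that exceeds the real parts of all the others. Then there is a local invariant curve tangent to its eigenvector, and this curve depends smoothly on the parameters. Solutions on it tend to the equilibrium exponentially as $\xi\to-\infty$, locally uniformly in the parameters. With time reversal, this also covers both separatrices of a planar saddle.

## 4. Fine-scale analysis: explicit fronts

One value of $G$ decides whether a jump lands, falls short, or overshoots. Set

$$\ell=\frac{\sqrt2}{3}\,c,\qquad M_\sigma(y,c)=\sigma\,G(-\sigma\ell,y).$$

**Proposition 1.** *Let $y_0\in D_+\cap D_-$, $0<c_0<1/\sqrt2$, and $M_\sigma(y_0,c_0)=0$. For $(y,c)$ near $(y_0,c_0)$, consider the unstable branch of the layer saddle $(u_{-\sigma}(y),0)$ that points toward $J_\sigma$.*

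*(a) The branch reaches the inner edge of $J_\sigma$, with $\sigma v>0$ up to and including that time. If $M_\sigma(y,c)=0$, it then stays in $J_\sigma$ and converges to $(u_\sigma(y),0)$. If $M_\sigma>0$, it leaves $J_\sigma$ through the inner edge. If $M_\sigma<0$, it leaves through the outer edge.*

*(b) Suppose that $M_\sigma$ has a simple zero at $(y_0,c_0)$ along a smooth curve in $(y,c)$-space. Then the unstable manifold of the corresponding curve of saddles meets the stable manifold of $S_\sigma$ transversally along the jump.*

The proof is in Appendix A.

## 5. Medium-scale analysis: spiking between two parabolas

Let $f(u)=u/3-u^3$. A *base point* is a parameter value of the form

$$\beta=\tfrac13,\quad \gamma=0,\quad r=-\tfrac13-s,\quad \lambda=-r-m,\quad \alpha=f(r)-m^2-r, \tag{5.1}$$

where $0<s\le\frac1{10}$ and $0<m<s+\frac32s^2$. At a base point,

$$G(u,y)=f(u)-p(y),\qquad p(y)=f(r)+(w-r-m)^2-m^2+(z-r). \tag{5.2}$$

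Base points tend to the pitchfork as $s\to0$. They include the configuration used in [7]. For example, $m=s+s^2$ gives $\lambda<\frac13$ and $\tilde\alpha<-\frac2{27}$, a mirrored hysteresis at $z=r$, and three zeros of $F$, of which $r$ is the smallest.

Since $f(r)=-\frac2{27}+s^2+s^3\in(-\frac2{27},0)$, the cubic $G(\cdot,r,r)$ has three simple zeros. The smallest is $r$, and the middle one is $-k$ with $0<k<\frac13$. Also, $r$ is a simple zero of $u\mapsto G(u,u,u)$, because the derivative there is $2m-2s-3s^2-1<0$. Hence $r$ and $k$ continue smoothly to all nearby $(\lambda,\alpha,\beta,\gamma)$. For these parameters we set

$$c^*=3k/\sqrt2 .$$

By Proposition 1, upward and downward jumps of speed $c^*$ take place on the parabolas

$$P_+=\{y:\ G(-k,y)=0\},\qquad P_-=\{y:\ G(k,y)=0\}.$$

Let $(w^*,z^*)$ be the vertex of $P_+$. Put $m=w^*-r$, which agrees with (5.1) at a base point. Since $(r,r)\in P_+$,

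$$G(-k,y)=z^*-z-(w-w^*)^2,\qquad z^*=r+m^2. \tag{5.3}$$

A *spike* starts with an upward jump at a point of $P_+$. It follows the reduced flow on $S_+$ until it meets $P_-$, and jumps down. It then follows the reduced flow on $S_-$ until it meets $P_+$ or the line $w=w^*$.

## 6. Gross-scale analysis: traveling bursts

The burst is assembled as in [7, Section 6.1]. Start a spike at $(r,r)$. Whenever a spike ends on $P_+$, the vertex included, start another. When a spike ends on $w=w^*$ with $z>z^*$, make no more jumps and follow the reduced flow on $S_-$.

The process stops because, on both sheets,

$$\frac{d}{d\tau}(z-\delta w)=\delta\,(w-z). \tag{6.1}$$

The right side does not involve $u$, and it stays positive while the spikes repeat.

**Proposition 2.** *Every base point has an open neighborhood $\mathcal P\subset\mathbb R^4$ with the following property. For each $(\lambda,\alpha,\beta,\gamma)\in\mathcal P$ there is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0)$, the construction above gives a transverse singular homoclinic orbit $\Gamma$ of speed $c^*$. Successive jumps in the same direction occur at increasing values of $z$. The number $N$ of spikes lies between two positive multiples of $1/\delta$.*

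The proof is in Appendix B. We can now state the theorem of [7], with "almost all" replaced by "all".

**Theorem 3.** *Arbitrarily close to the pitchfork there are nonempty open sets of parameters $(\lambda,\alpha,\beta,\gamma)$, at each point of which there is $c^*>0$ such that the following hold for all sufficiently small $\delta>0$.*

*(a) For $c=c^*$, the singular limit of (2.1) has the transverse singular homoclinic orbit $\Gamma$ described above, with $N=N(\delta)$ spikes.*

*(b) For every sufficiently small $\varepsilon>0$ there is a speed $c_\varepsilon$ for which (2.1) has an orbit homoclinic to $R$, along which $u$ has exactly $2N$ zeros. As $\varepsilon\to0$, we have $c_\varepsilon\to c^*$, and the orbit converges to $\Gamma$ in the Hausdorff distance.*

The proof is in Appendix C.

## 7. Discussion

### 7.1. Comparison with the original proof

Three steps of [7] are replaced.

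- The local equivalences with the FitzHugh–Nagumo equation, and the differential form computations behind them, become the scalar linear equation (A.1). It holds for all $\beta$ and $\gamma$.
- The averaged drift of $z$ over a spike becomes the pointwise identity (6.1). No classification of bifurcation diagrams is needed.
- Fenichel theory and the Exchange Lemma become the induction of Lemma C.3. No slow manifold is constructed for $\varepsilon>0$, and no tangent space is tracked.

The argument is also lighter than a general chain of blocks or covering relations. The same two strips serve for all spikes, in the original coordinates. Their size does not have to be matched to the jumps or to the desired accuracy, because an orbit that stays long in a strip must have entered it near an exact front.

The values of $\delta$ excluded in [7] are those for which a lower arc hits the vertex of $P_+$. By (B.2), that crossing is still transverse. The last arc may meet $P_+$ again to the left of the vertex. This does not matter, since no jump is made there and the proof only needs that arc to stay in $D_-$.

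### 7.2. Limits of the method

The Exchange Lemma also gives local uniqueness of the homoclinic orbit. Uniqueness is not part of the statement in [7], and shooting does not give it. We do not address the stability of the wave or the standing bursts conjectured in [7].

## Appendix A. Proof of Proposition 1

The reflection $(u,v)\mapsto(-u,-v)$ replaces $G(u)$ by $-G(-u)$, a cubic of the same form. So we may take $\sigma=+$ and write $M=M_+$. Note that $0<\ell<\frac13$.

Division by $u+\ell$ gives

$$G(u,y)=(u+\ell)\,Q(u)+M,\qquad Q(u)=\beta+\gamma(\lambda+w)-\ell^2+\ell u-u^2 .$$

Put $A=\sqrt2\,v-Q(u)$. Since $\sqrt2\,c=3\ell$, layer solutions satisfy

$$A'=2(u+\ell)v-\sqrt2\,G=\sqrt2\,\big[(u+\ell)A-M\big]. \tag{A.1}$$

If $M=0$, the zeros of $Q$ are $u_\pm$ and the parabola $A=0$ is invariant. Its arc over $(u_-,u_+)$ is a heteroclinic orbit with $v>0$. Hence, for $(y,c)$ near $(y_0,c_0)$, the unstable branch of $(u_-,0)$ and the stable branch of $(u_+,0)$ extend within $v>0$ to the line $u=\frac13$. They meet it at heights $v^u,v^s>0$ that are smooth in $(y,c)$.

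Put $\xi=0$ on this line. Let $u(\xi)$ follow the unstable branch for $\xi\le0$ and the stable branch for $\xi\ge0$, and set

$$\mu(\xi)=\exp\Big(-\sqrt2\int_0^\xi(u+\ell)\Big).$$

Since $u_-+\ell<0<u_++\ell$, the function $\mu$ decays exponentially at both ends. On each half-line $A$ is bounded and $(\mu A)'=-\sqrt2\,M\mu$. Integrating over the two half-lines gives

$$v^u-v^s=-M\int_{-\infty}^{\infty}\mu\,d\xi. \tag{A.2}$$

The integral is at least $\frac13$, because $|u+\ell|\le4$ implies $\mu\ge e^{-6|\xi|}$.

(a) The case $M=0$ is settled. If $M<0$, the unstable branch enters the strip above the stable branch, so it reaches $u=u_+$ with $v>0$. From there $v'=cv-G>0$ by (3.2), and it leaves through the outer edge. If $M>0$, it enters below the stable branch, so it reaches $v=0$ at some $u\in(\frac13,u_+)$. From there $v'<0$ by (3.2), and it leaves through the inner edge.

(b) In the section $u=\frac13$, the stable manifold of $S_+$ is the hypersurface $v=v^s(y,c)$. The unstable manifold in question is the graph of $v^u$ over the given curve. By (A.2), $|v^u-v^s|\ge|M|/3$, so the smooth function $v^u-v^s$ has a simple zero along that curve. This is the required transversality. ∎

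## Appendix B. Proof of Proposition 2

We first list the inequalities that define $\mathcal P$. None involves $\delta$. Let

$$K=\{y\in[-3,3]^2:\ w\ge r,\ \ r\le z\le r+\tfrac m2,\ \ G(k,y)\ge0\},\qquad K_-=\{y\in K:\ G(-k,y)\le0\}.$$

**Lemma B.1.** *On a neighborhood $\mathcal P$ of any base point, (3.1) holds, $0<m<\frac12$, and:*

*(a) $K\subset D_+$, and $w<\frac13$ on $K$.*

*(b) On $K\cap P_-$, we have $w>w^*+m$ and $G_w(k,y)<0$.*

*(c) $K_-\subset D_-$, and $u_-<z^*$ on $K_-$.*

*(d) The segment $[r,w^*]\times\{z^*\}$ lies in $D_-$, and $u_-<w$ on it.*

*(e) $G_w(u,r,r)>0$ for $|u|\le3$, and $F'<0$ on $[-3,r]$.*

**Proof of Lemma B.1.** These are strict inequalities on bounded sets. The sets are defined by non-strict inequalities that depend continuously on the parameters. By compactness, it suffices to check them at a base point.

There (5.2) holds, with $m<0.12$, $w^*<-0.3$, and $-\frac2{27}<f(r)=f(-k)<-0.06$. On $[-3,3]^2$ we have $|p|<16$, while $f(\mp3)=\pm26$. This gives (3.1). Within the open square, $D_+$ is given by $p<\frac2{27}$ and $D_-$ by $p>-\frac2{27}$.

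(a) On $K$, $p\le-f(r)<\frac2{27}$. Hence $(w-w^*)^2\le\frac4{27}+m^2<\frac14$, and $w<0.2$.

(b) Here $p=-f(r)$, so $(w-w^*)^2\ge m^2-2f(r)-\frac m2>m^2$. Since $w\ge r=w^*-m$, this forces $w>w^*+m$. Then $G_w=-2(w-w^*)<0$.

(c) On $K_-$, $p\ge f(r)>-\frac2{27}$. Thus $y\in D_-$ and $G(r,y)\le0$, so $u_-\le r<z^*$.

(d) On the segment, $p=f(r)+(w-w^*)^2$. As in (c), $y\in D_-$ and $u_-\le r\le w$. The first inequality is strict when $w=r$.

(e) We have $G_w(u,r,r)=2m$ and $F'(r)=2m-2s-3s^2<0$. Also $F''(u)=-6u-2>0$ for $u\le r$. ∎

Fix parameters in $\mathcal P$ and let $\delta<1$ be small. Constants below do not depend on $\delta$. We use $|\dot z|\le6\delta$ and

$$r<z^*<r+\tfrac m2<w^*.$$

By (5.3) and (b), the compact sets $K\cap P_+$ and $K\cap P_-$ are disjoint and lie in $K_-\subset D_+\cap D_-$.

**The first jump.** The point $(r,r)$ lies in $K\cap P_+$, since $-k<k<u_+(r,r)$ gives $G(k,r,r)>0$. At this point $\partial_cM_+=-\frac{\sqrt2}3G_u(-k,r,r)\ne0$ for $c=c^*$. By Proposition 1, the first jump exists and is transverse.

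**A lower bound for $z$.** Let $Y=(z-r)-\delta(w-r)$, which is initially zero. By (6.1), $\dot Y=\delta\,[(1-\delta)(w-r)-Y]$. So, as long as $w\ge r$, we have $Y\ge0$, that is,

$$z-r\ge\delta\,(w-r). \tag{B.1}$$

**The upper arc.** Suppose that a spike starts in $K\cap P_+$, so that $z\le z^*$. By (a), the flow on $S_+$ over $K$ has $\dot z>0$, and $\dot w$ is bounded below by a positive constant. The arc therefore leaves $K$ in bounded time, with $z\le z^*+O(\delta)<r+\frac m2$. It can only leave through $P_-$. At its first point on $P_-$, (b) gives

$$\frac{d}{d\tau}G(k,y)=G_w\dot w-\dot z<0 .$$

By Proposition 1, the downward jump exists and is transverse.

**The lower arc.** By (c), the flow on $S_-$ over $K_-\cap\{w\ge w^*\}$ has $\dot w<z^*-w^*<0$. The arc therefore leaves this set in bounded time, again with $z\le z^*+O(\delta)<r+\frac m2$. It cannot reach $z=r$, by (B.1). It cannot leave through $P_-$, where now $G_w\dot w-\dot z>0$ for small $\delta$. So it reaches $K\cap P_+$, or it reaches $w=w^*$ with $z>z^*$.

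In the first case put $h=w-w^*\ge0$, so that $z=z^*-h^2$. By (5.3),

$$\frac{d}{d\tau}G(-k,y)=\delta\,(z^*-u_-)+h\,\big[2(w-u_-)-\delta h\big]>0, \tag{B.2}$$

because $u_-<z^*$ and $w-u_->h$. So the next upward jump exists and is transverse, and the argument repeats.

**The number of spikes.** From the first downward jump until the spiking stops, $w\ge w^*$. Thus (6.1) gives $\dot Y\ge\delta m/2$. Since $Y$ is bounded on $K$, the spiking lasts a time $O(1/\delta)$. Each spike travels from $K\cap P_+$ to $K\cap P_-$, which takes a time bounded below. Hence $N=O(1/\delta)$, and the last spike ends at a point

$$(w^*,z),\qquad z^*<z\le z^*+O(\delta).$$

Each spike changes $z$ by $O(\delta)$, and the total change exceeds $m^2$. So $N$ is also at least a positive multiple of $1/\delta$.

All jumps but the first lie on the decreasing halves of the parabolas. Along these halves $z$ increases with $Y$. Together with (B.1), this shows that successive jumps in the same direction occur at increasing $z$.

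**The return to rest.** For $\delta=0$, the lower orbit from $(w^*,z^*)$ crosses $w=r$ transversally, by (d). So, for small $\delta$, our orbit stays in $D_-$ until it reaches $w=r$ at a height $z>r$. By (e), choose $\theta>0$ with $F'\le-2\theta$ on $[-3,r]$. The orbit is now in the wedge

$$\Delta=\{y\in(-3,3)^2:\ w\le r,\ \ z-r\ge\theta(r-w)\}.$$

For $y\in\Delta\setminus\{(r,r)\}$ and $|u|\le3$, (e) gives

$$G(u,y)-G(u,r,r)=-G_w(u,r,r)(r-w)-(r-w)^2-(z-r)<0 .$$

Taking $u=-\frac13$ shows that $\Delta\subset D_-$. Taking $u=r$ shows that $u_-<r$ away from the vertex. Hence $\dot w<0$ on the side $w=r$, and $\dot z\le-\delta(z-r)$ throughout $\Delta$.

On the slanted side, $G(w,y)=F(w)-(z-r)\ge\theta(r-w)$. By (3.2), this gives $u_--w\ge\theta(r-w)/C_1$, where $C_1$ is the maximum of $|G_u|$ on $[-3,3]^3$. Also $z-u_-\le z-w=(1+\theta)(r-w)$. Therefore, for small $\delta$ and $w<r$,

$$\frac{d}{d\tau}(z+\theta w)\ge\Big(\frac{\theta^2}{C_1}-\delta(1+\theta)\Big)(r-w)>0 .$$

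The orbit cannot reach the boundary of the square, since $|u_-|<3$. So it stays in $\Delta$. Then $z\to r$, and the shape of $\Delta$ forces $w\to r$. ∎

## Appendix C. Proof of Theorem 3

Base points accumulate at the pitchfork, so Proposition 2 gives part (a). For part (b), fix parameters in $\mathcal P$ and fix $\delta\in(0,\delta_0)$.

### C.1. The resting state

Write $\hat u=u-r$, $\hat w=w-r$, $\hat z=z-r$. Let $\kappa=-G_u(r,r,r)$ and $\omega=G_w(r,r,r)$. Since $F'(r)=\omega-\kappa$, Lemma B.1(e) gives $0<\omega<\kappa$. Put

$$V=\omega\hat w^2+\hat z^2/\delta .$$

**Lemma C.1.** *(a) The reduced field on $S_-$ points strictly inward on the ellipse $V=\rho$, for all small $\rho>0$.*

*(b) There is a ball $B$ around $R$, independent of $\varepsilon,c>0$, such that any solution of (2.1) that lies in $B$ for all large $\xi$ converges to $R$.*

**Proof of Lemma C.1.** The linear part of $G$ at rest is $-\kappa\hat u+\omega\hat w-\hat z$. Hence, up to terms of order at least three in $(\hat u,\hat w,\hat z)$,

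$$\hat uG+\omega\hat w(\hat u-\hat w)+\hat z(\hat u-\hat z)=-q,\qquad q=(\kappa-\omega)\hat u^2+\omega(\hat u-\hat w)^2+\hat z^2 .$$

The form $q$ is positive definite. On $S_-$ the left side equals $\dot V/2$, which proves (a).

For (b), let $\Lambda=\hat uv-\frac c2\hat u^2-\frac{c}{2\varepsilon}V$. Along (2.1), $\Lambda'$ equals $v^2$ minus the same left side. So $\Lambda'\ge v^2+q/2$ on a fixed ball $B$. If a solution stays in $B$, then $\Lambda$ is bounded, so $v^2+q/2$ is integrable. The solution has bounded derivative, and therefore converges to $R$. ∎

### C.2. Visits to a strip

For $\varepsilon=0$, the linearization at $R$ has one positive eigenvalue, one negative eigenvalue, and two zero eigenvalues. So $R$ has a strong unstable curve for $(\varepsilon,c)$ near $(0,c^*)$. Let $X=X_{\varepsilon,c}$ be its branch on which $u$ initially increases. By Proposition 1 and continuity, it reaches $u=\frac13$ transversally, after one zero of $u$. We put $\xi=0$ there. Then $X$ is continuous in $(\varepsilon,c)$, uniformly for $\xi\le0$.

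We follow $X$ only while $|u|\le3$. During this time $y\in(-3,3)^2$, so $|G|\le C_0$ for a constant $C_0$. On any interval where $|v|\ge1$, the function $u$ is monotone and $|dv/du|\le c+C_0$. Hence $|v|\le1+6(c+C_0)$. Consequently, as $\varepsilon\to0$, any sequence of time translates of these orbit segments has a subsequence that converges locally uniformly to a layer solution.

A *visit* to $J_\sigma$ starts at a time $a$ with $u(a)=\sigma/3$, $\sigma v(a)>0$, and $y(a)\in D_\sigma$. It ends at the first time $b\in(a,\infty]$ at which $(u,y)\notin J_\sigma\times D_\sigma$. Its *length* is $b-a$, and its *slow duration* is $\varepsilon(b-a)/c$. If $b<\infty$ and $y(b)\in D_\sigma$, the visit ends in an *exit*, which is inner or outer according to the edge reached.

At an exit, $v(b)\ne0$. Otherwise (3.2) would give $u''(b)=-G$ the sign of $u(b)-u_\sigma$, and $u$ would have been outside the strip just before $b$. Continuous dependence now gives two facts, valid also at $\varepsilon=0$.

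- An exit persists under small changes of $\varepsilon$, $c$, and the starting point on the inner edge. It keeps its edge, and the length varies continuously.
- The length of any visit is lower semicontinuous in the same data.

The next lemma says that a visit follows the reduced flow for as long as it lasts.

**Lemma C.2.** *Let $\bar y$ solve (3.3) in $D_\sigma$ on $[0,T]$. We allow $T=\infty$ if $\sigma=-$ and $\bar y(\tau)\to(r,r)$. Consider a sequence of visits of $X_{\varepsilon,c}$ to $J_\sigma$ with $\varepsilon\to0$, $c\to c^*$, and $y(a)\to\bar y(0)$. Restrict to times $\xi\in[a,b]$ for which $\tau=\varepsilon(\xi-a)/c\le T$. Then:*

*(a) $y(\xi)-\bar y(\tau)\to0$ uniformly.*

*(b) For each $\eta>0$ there is $L$ such that, for all late terms of the sequence,*

$$|u-u_\sigma(y)|+|v|\le\eta\qquad\text{whenever } a+L\le\xi\le b-L .$$

**Proof of Lemma C.2.** Along layer solutions, $E=v^2/2+\int_0^uG$ satisfies $E'=cv^2$. For $y\in D_\sigma$, the saddle is the only equilibrium in the closed strip. Hence

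$$\text{a bounded layer half-orbit in }\overline{J_\sigma}\text{ tends to the saddle.} \tag{C.1}$$

A bounded full orbit in $\overline{J_\sigma}$ therefore has constant $E$, and is the saddle itself.

Let $H\subset D_\sigma$ be a compact neighborhood of the closure of the image of $\bar y$. For a suitable $L$, the inequality in (b) holds at all $\xi\in[a+L,b-L]$ with $y(\xi)\in H$. Otherwise, translates centered at violating times farther and farther from both ends would converge to a bounded full layer orbit in $\overline{J_\sigma}$ other than the saddle.

So, until it leaves $H$, $y$ solves (3.3) with an error $O(\eta)$, apart from two intervals of slow duration $O(\varepsilon L)$ on which the error is bounded. For $T<\infty$, Gronwall's inequality gives

$$|y-\bar y|\le C_T\big(\eta+\varepsilon L+|y(a)-\bar y(0)|\big).$$

Since $\eta$ is arbitrary, $y$ stays in $H$, and both claims follow.

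For $T=\infty$, take a small ellipse $\{V\le\rho\}$ in the interior of $H$. Take a time $T'>0$ after which $V(\bar y)<\rho/2$, and apply the finite case on $[0,T']$. If the visit lasts longer, $y$ is inside the ellipse at slow time $T'$. By Lemma C.1(a), an error $O(\eta)$ with $\eta$ small cannot carry it out before time $b-L$. After that time it moves by only $O(\varepsilon L)$. Since $\rho$ is arbitrary, both claims follow again. ∎

### C.3. Shooting

Number the jumps of $\Gamma$ by $j=1,\dots,2N$. Jump $j$ enters the strip $J_{\sigma_j}$, where $\sigma_j=(-1)^{j+1}$, at a point $x_j$. It is followed by a slow arc $\bar y_j$ of duration $T_j>0$, with $T_{2N}=\infty$. Let $\Gamma_j$ be the part of $\Gamma$ from $R$ to $x_j$.

**Lemma C.3.** *For each $j$ and all small $\varepsilon>0$, there are a compact interval of speeds $I_j=I_j(\varepsilon)$ and a continuous function $a_j:I_j\to\mathbb R$ with the following properties.*

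*(a) For $c\in I_j$, the orbit $X_{\varepsilon,c}$ starts a visit to $J_{\sigma_j}$ at time $a_j(c)$, after exactly $j$ zeros of $u$. The point $y(a_j)$ lies in a compact subset of $D_{\sigma_j}$ independent of $\varepsilon$ and $c$.*

*(b) This visit has an inner exit at one endpoint of $I_j$ and an outer exit at the other. The lengths of these two visits stay bounded as $\varepsilon\to0$.*

*(c) Along any sequence $\varepsilon\to0$, $c\in I_j$, for which the length of the visit tends to infinity,*

$$c\to c^*,\qquad X(a_j)\to x_j,\qquad X((-\infty,a_j])\to\Gamma_j\ \text{ in the Hausdorff distance.}$$

*(d) Let $\bar y_j$, continued to $[0,T]$, satisfy the hypothesis of Lemma C.2. Then, for small $\varepsilon$, each of these visits whose slow duration is finite and at most $T$ ends in an exit.*

**Proof of Lemma C.3.** Property (d) follows from (a) and (c). If it failed, there would be a sequence of such visits with $\varepsilon\to0$ and $y(b)\in\partial D_{\sigma_j}$. Their lengths would tend to infinity, by (a) and $y'=O(\varepsilon)$. By (c) and Lemma C.2, $y(b)$ would then approach the closure of the image of $\bar y_j$. This is a compact subset of $D_{\sigma_j}$, a contradiction.

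We prove (a)–(c) by induction.

*The first jump.* Take $a_1=0$ and a small fixed interval $I_1$ centered at $c^*$. On it, $M_+((r,r),c)$ vanishes only at $c^*$, where it changes sign. Property (a) holds by continuity of $X$. Property (b) follows from Proposition 1 and the persistence of exits. In (c), a limiting layer orbit can have no exit. So its speed is $c^*$ by Proposition 1, and continuity of $X$ gives the rest.

*Choosing the next interval.* Assume the lemma for some $j<2N$. Fix $\eta\in(0,T_j)$ so small that:

- $\bar y_j$ continues to $[0,T]$, where $T=T_j+\eta$;
- for $|\tau-T_j|\le\eta$, the point $(\bar y_j(\tau),c^*)$ lies in the neighborhood given by Proposition 1 for jump $j+1$;
- in that range, $M_{\sigma_{j+1}}(\bar y_j(\tau),c^*)$ vanishes only at $T_j$, where it changes sign.

This is possible because the zero at $T_j$ is simple, as shown in Appendix B.

Let $d(c)\in(0,\infty]$ be the slow duration of the visit for $c\in I_j$. Wherever $d\le T$, the visit ends in an exit by (d). At such speeds $d$ is continuous and the exit edge is locally constant. The set $\{d>T\}$ is open, by lower semicontinuity.

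Move $c$ across $I_j$, starting from the endpoint with the inner exit, where $d=O(\varepsilon)$. We cannot have $d<T$ throughout, because the edge would then never change. So there is a first speed at which $d\ge T$, and there $d=T$. Up to and including this speed, $d$ is continuous and all exits are inner. The intermediate value theorem gives a compact subinterval $I_{j+1}$ on which all exits are inner and

$$T_j-\eta\le d\le T_j+\eta ,$$

with the two extreme values taken at its endpoints.

*Crossing to the other strip.* Take any sequence $\varepsilon\to0$, $c\in I_{j+1}$, and let $b$ be the exit time. The lengths tend to infinity, so (c) and Lemma C.2 apply. Along a subsequence, $d\to\tau$ for some $\tau\in[T_j-\eta,T_j+\eta]$, and $X(b+\cdot)$ converges to a layer solution with parameters $(\bar y_j(\tau),c^*)$.

This solution is bounded and lies in $\overline{J_{\sigma_j}}$ for negative times, and it is on the inner edge at time $0$. By (C.1), it is an unstable branch of the saddle. By (3.2), the outward branch runs monotonically through the outer edge. So our solution is the branch of Proposition 1, and it continues with $v\ne0$ to the inner edge of $J_{\sigma_{j+1}}$.

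Every sequence has such a subsequence. Hence, for all small $\varepsilon$ and all $c\in I_{j+1}$, the orbit $X$ also crosses to the other strip, in bounded time and with $v\neq0$. This adds one zero of $u$. The arrival time $a_{j+1}(c)$ is continuous because the arrival is transverse.

*Checking the properties for $j+1$.* The limit points of $y(a_{j+1})$ lie in the compact set $\bar y_j([T_j-\eta,T_j+\eta])\subset D_+\cap D_-$. This gives (a).

At the endpoints of $I_{j+1}$ we have $\tau=T_j\pm\eta$, where $M_{\sigma_{j+1}}$ has opposite signs. The limiting layer orbits therefore have one inner and one outer exit. These persist, which gives (b).

If the length of the new visit tends to infinity, the limiting layer orbit has no exit. Then $M_{\sigma_{j+1}}=0$, so $\tau=T_j$ and $X(a_{j+1})\to x_{j+1}$. For fixed $L$, the pieces of $X$ on $[a_j,a_j+L]$ and $[b-L,a_{j+1}]$ converge to pieces of jumps $j$ and $j+1$. By Lemma C.2, the piece between them is eventually as close as we like to the slow arc, once $L$ is large. Letting $L\to\infty$ gives (c). ∎

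### C.4. The homoclinic orbit

Apply Lemma C.3 with $j=2N$ and $T=\infty$. By (d), every finite visit ends in an exit. The speeds with an inner exit and those with an outer exit form disjoint, relatively open subsets of $I_{2N}$. Both are nonempty by (b), so they cannot cover the interval. Hence, for some $c_\varepsilon\in I_{2N}$, the last visit never ends. Along this orbit $u$ has exactly $2N$ zeros.

Let $\varepsilon\to0$. By (c), $c_\varepsilon\to c^*$, and the orbit up to time $a_{2N}$ converges to $\Gamma_{2N}$. By continuous dependence and Lemma C.2 with $T=\infty$, the remainder converges to the rest of the last jump followed by the last slow arc. So the whole orbit converges to $\Gamma$.

Lemma C.2 also shows that, for small $\varepsilon$, the orbit lies in the ball $B$ for all large $\xi$. By Lemma C.1(b) it tends to $R$ as $\xi\to+\infty$. It tends to $R$ as $\xi\to-\infty$ by construction, so it is homoclinic. ∎
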